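\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{corollary}{Corollary}

\newcommand{\vvec}{\mathbf{v}}
\newcommand{\IE}{I_{Ent}}
\newcommand{\PM}{\textnormal{\textsc{PMWIP}}$_{Ent}$}
\newcommand{\MTC}{\textnormal{\textsc{MTC}}$_{KL}$}
\newcommand{\C}{\mathcal{C}}
\DeclareMathOperator{\exc}{exc}

\title{A short proof that information theoretical clustering\\ is hard to approximate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The entropy impurity of a non-negative vector is its $\ell_1$ norm times the Shannon entropy
of its normalization. In the associated clustering problem, a set of vectors has to be split
into $k$ groups, and each group pays the impurity of its sum. Cicalese and Laber proved that
this problem is APX-hard, even for vectors of equal $\ell_1$ norm. Their proof composes three
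reductions and relies on a detailed case analysis of entropies of degree sequences.

We give a short proof of the same theorem by a single reduction from the same problem, vertex
cover in $4$-regular graphs. Our vectors represent the nodes of a graph instead of its edges.
The impurity of a cluster is then an explicit function of its size and of the number of edges
it spans, and the strict convexity and superlinear growth of $s\log s$ take the place of all
the entropy estimates.
\end{abstract}

\section{Introduction}

When the items to be clustered are histograms, it is natural to judge a group by the entropy
of the histogram obtained by pooling its members. Cicalese and Laber \cite{CL} (see also the
conference paper with Murtinho \cite{CLM}) showed that the resulting optimization problem has
no polynomial time approximation scheme unless $P=NP$. The purpose of this paper is to give a
simpler proof of their theorem.

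\subsection{Problem Description}

Logarithms are in base $2$, and $0\log 0=0$. The \emph{Entropy impurity} of
$\vvec\in\mathbb{R}^d_+$ is
\begin{equation}\label{eq:def}
\IE(\vvec)=\sum_{i:\,v_i>0} v_i\log\frac{\|\vvec\|_1}{v_i}
=\|\vvec\|_1\log\|\vvec\|_1-\sum_{i=1}^d v_i\log v_i .
\end{equation}
An instance of \PM{} (the \textsc{Partition with Minimum Weighted Impurity Problem} for this
measure) consists of a finite set $U$ of non-negative vectors and an integer $k$. A solution is
a \emph{$k$-clustering}, that is, a partition $\C=(C_1,\dots,C_k)$ of $U$. The cost to be
minimized is
\[
\IE(\C)=\sum_{i=1}^k \IE(C_i),\qquad\text{where}\quad
\IE(C)=\IE\Big(\sum_{\vvec\in C}\vvec\Big).
\]
Our proof works whether or not empty clusters are permitted.

\subsection{Applications}

This objective is used to choose splits in decision trees \cite{BFOS}, to group words for text
classification \cite{DMK}, and to quantize the output of a discrete memoryless channel
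\cite{KY}. A hardness result for \PM{} limits the worst case guarantees available for these tasks.

\subsection{Our Results and Techniques}

We prove that \PM{} is APX-hard in the sense of \cite{CL}: for some constant $\eta>0$, a
polynomial time $(1+\eta)$-approximation algorithm would imply $P=NP$. As in \cite{CL}, this
holds when all vectors have the same $\ell_1$ norm, and it carries over to clustering with the
Kullback-Leibler divergence. The only result we quote is the hardness of approximating vertex
cover in $4$-regular graphs \cite{CC}, which is also the starting point of \cite{CL}.

The argument of \cite{CL,CLM} is the only earlier proof that we know of. It uses one vector
per edge of a graph, so the impurity of a cluster depends on the whole degree sequence of a
subgraph. To control this quantity, the graph is first made triangle-free and its degree is
then lowered to $3$. Stars are shown to be the cheapest clusters by an analysis in seven cases,
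based on Schur concavity and Mantel's theorem. One direction of the reduction further needs a
decomposition into stars with two or three edges. The other needs a classification of clusters
into five types, followed by exchange arguments and numerical estimates.

We avoid all these steps by transposing the representation: vectors correspond to the nodes of
an auxiliary graph, and coordinates to its edges. After padding every vector to a common norm
$D$, a cluster with $s$ nodes that spans $m$ edges has impurity exactly
\[
Ds\log(Ds)-2m .
\]
The first term is convex in $s$ and favours balanced clusters. The second is linear in $m$ and
favours cliques. Since we are free to take $D$ large, the two effects can be treated separately,
and a cheap clustering has to be close to a partition into cliques of nearly equal sizes. Vertex
cover is encoded in such partitions through the identity $3\cdot4=4\cdot3$. Twelve nodes form
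either three groups of four or, at the price of one more group, four groups of three, each with
room for an additional node.

\subsection{Paper Organization}

Section~\ref{sec:related} reviews earlier work and credits the ideas we borrow.
Section~\ref{sec:prelim} computes the impurity of a set of nodes. Section~\ref{sec:hard}
contains the reduction and its analysis, and Section~\ref{sec:concl} gives some closing remarks.

\section{Related Work}\label{sec:related}

\subsection{Quantizer Design and Kullback-Leibler Clustering}

Consider a channel with input $X$ and output $Y$, and associate with each output symbol $y$ the
vector $(\Pr[X=x,Y=y])_x$. A $k$-clustering of these vectors is a quantizer $Y\mapsto Z$ with
$k$ levels, and its impurity is the conditional entropy $H(X\mid Z)$. Hence minimizing impurity
amounts to maximizing the mutual information between $X$ and $Z$. For binary inputs this can be
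done in polynomial time \cite{KY}. The information bottleneck problem, which bounds the rate of
a randomized encoder instead of the number of levels, was recently shown to be NP-hard by Bruno
and Vaccaro \cite{BV}, with inverse polynomial additive gaps.

In the problem \MTC{} of Chaudhuri and McGregor \cite{CM}, probability distributions are split
into $k$ groups and a centre is chosen for each group. A distribution $p$ with centre $q$ pays
$KL(p,q)=\sum_j p_j\log(p_j/q_j)$. A logarithmic approximation is given in \cite{CM}. The
problem was proved NP-hard in \cite{ABS} and APX-hard in \cite{CL}.

\subsection{Reductions from Graph Problems to Clustering}

The reduction in \cite{CL} descends from the reductions of vertex cover to $k$-means by Awasthi
et al.\ \cite{ACKS} and by Lee, Schmidt and Wright \cite{LSW}. From these three papers we keep
the source problem and the idea of paying separately for the items in badly shaped clusters.
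From \cite{CL} we also take the use of the convexity of $s\log s$, and of ideal clusters with
two consecutive sizes, whose total cost is then fixed by counting.

Incidence vectors padded with private coordinates are a known device. They are used, for
example, by Eiben et al.\ \cite{EGKOS} for clustering under the Hamming distance. Our vertex
gadget is a local replacement in the spirit of the NP-completeness proof for \textsc{Partition
into Triangles} in \cite{GJ}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

All graphs are simple and undirected. A \emph{vertex cover} is a set of vertices that meets every
edge. We use the word \emph{node} for the vertices of the auxiliary graph $F$ from which our
vectors are built. A \emph{clique} is a set of pairwise adjacent nodes. A set of nodes is
\emph{good} if it is a clique of size $3$ or $4$, and \emph{bad} otherwise. We write $m(S)$ for
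the number of edges of $F$ with both ends in $S$.

Let $D$ be an integer larger than the maximum degree of $F$. Create one coordinate for each edge
of $F$, and $D-\deg(x)$ private coordinates for each node $x$. The \emph{padded incidence vector}
$\vvec^x$ equals $1$ on the edges incident to $x$ and on the private coordinates of $x$, and $0$
elsewhere. These vectors are distinct, and each has $\ell_1$ norm $D$. We identify $x$ with
$\vvec^x$, so that $\IE(S)$ is defined for every set $S$ of nodes.

\subsection{The Entropy Impurity of a Set of Nodes}

\begin{fact}\label{fact:formula}
If $S$ is a set of $s$ nodes, then $\IE(S)=Ds\log(Ds)-2m(S)$.
\end{fact}

\begin{proof}
The vector $\sum_{x\in S}\vvec^x$ has norm $Ds$. Exactly $m(S)$ of its coordinates equal $2$,
and the others equal $0$ or $1$. Now apply (\ref{eq:def}).
\end{proof}

The next lemma says that, up to an affine function of the size, good sets cost nothing and bad
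sets pay for each of their nodes.

\begin{lemma}\label{lem:excess}
There are an integer $D>24$ and real numbers $a,b$ with the following property. For every graph
$F$ of maximum degree at most $24$ and every set $S$ of its nodes, the \emph{excess}
\[
\exc(S)=\IE(S)-(a|S|+b)
\]
is zero if $S$ is good, and is at least $|S|/2$ if $S$ is bad.
\end{lemma}

\begin{proof}
Let $\ell(s)$ be the affine function that agrees with $s\log s$ at $s=3$ and $s=4$, and let
$g(s)=s\log s-\ell(s)$. By strict convexity, $g$ is positive at all other integers $s\ge0$.
Since also $g(s)/(s+1)\to\infty$, we can fix an integer $D>24$ such that
\begin{equation}\label{eq:D}
D\,g(s)\ge 19(s+1)\qquad\text{for all integers } s\ge 0,\ s\notin\{3,4\}.
\end{equation}
Define $a$ and $b$ by the identity $as+b=Ds\log D+D\,\ell(s)-(6s-12)$. For $s=|S|$,
Fact~\ref{fact:formula} gives
\[
\exc(S)=D\,g(s)+(6s-12)-2m(S).
\]
If $s\in\{3,4\}$, then $g(s)=0$ and $6s-12=2\binom{s}{2}$. Thus $\exc(S)$ is twice the number of
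non-adjacent pairs in $S$. This is $0$ if $S$ is good, and at least $2\ge s/2$ if $S$ is bad.

For any other $s$, inequality (\ref{eq:D}) and the degree bound $2m(S)\le24s$ give
\[
\exc(S)\ge 19(s+1)+(6s-12)-24s=s+7\ge s/2. \qedhere
\]
\end{proof}

From now on $D$, $a$ and $b$ are these absolute constants.

\section{Hardness of Approximation of \PM}\label{sec:hard}

We can now prove the theorem of Cicalese and Laber.

\begin{theorem}\label{thm:main}
\PM{} is APX-hard. More precisely, there is a constant $\eta>0$ such that, unless $P=NP$, it
has no polynomial time $(1+\eta)$-approximation algorithm, even for $0/1$ vectors that all have
the same $\ell_1$ norm.
\end{theorem}

We describe the reduction in Section~\ref{sec:red} and analyse it in Section~\ref{sec:correct}.

\subsection{A Gap Preserving Reduction}\label{sec:red}

We start from the following result of Chleb\'{\i}k and Chleb\'{\i}kov\'a
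\cite[proof of Theorem~17]{CC}; see also \cite[Theorem~2]{LSW}.

\begin{theorem}[\cite{CC}]\label{thm:vc}
There are rational constants $0<\alpha<\alpha'<1$ such that, given a $4$-regular graph on $n$
vertices, it is NP-hard to distinguish the case in which some vertex cover has size at most
$\alpha n$ from the case in which every vertex cover has size greater than $\alpha' n$.
\end{theorem}

\noindent\underline{\bf From $4$-regular graphs to \PM{} instances.}
Let $G=(V,E)$ be $4$-regular, with $n$ vertices and hence $2n$ edges, and let
$t=\lfloor\alpha n\rfloor$. The graph $F$ has
\begin{itemize}
\item for each vertex $v\in V$, a clique $Q_v$ of $12$ new nodes;
\item for each edge $uv\in E$, one \emph{edge node}, joined to all the nodes of $Q_u\cup Q_v$.
\end{itemize}
There are no other adjacencies. Thus $F$ has $14n$ nodes and maximum degree $24$. Our instance
consists of the set $U$ of padded incidence vectors of $F$, together with
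\[
k=3n+t .
\]
It can be built in polynomial time. Put $\kappa=14an+bk$. Summing the definition of the excess
over the clusters of any $k$-clustering $\C=(C_1,\dots,C_k)$ of $U$, we get
\begin{equation}\label{eq:total}
\IE(\C)=\kappa+\sum_{i=1}^k\exc(C_i).
\end{equation}

\subsection{Correctness of the Reduction}\label{sec:correct}

\noindent\underline{\bf From vertex covers to clusterings.}

\begin{lemma}\label{lem:complete}
If $G$ has a vertex cover of size at most $t$, then $U$ has a $k$-clustering of impurity $\kappa$.
\end{lemma}

\begin{proof}
Enlarge the cover to a set $W$ of exactly $t$ vertices. For $v\notin W$, split $Q_v$ into three
groups of four nodes. For $v\in W$, split $Q_v$ into four groups of three nodes, and reserve a
different group for each of the four edges at $v$. For each edge of $G$, choose an endpoint in $W$
and add the edge node to the group reserved for it there. This partitions the nodes of $F$ into
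$3(n-t)+4t=k$ good sets. By Lemma~\ref{lem:excess} and (\ref{eq:total}), the impurity is $\kappa$.
\end{proof}

\noindent\underline{\bf From clusterings to vertex covers.}

\begin{lemma}\label{lem:sound}
From any $k$-clustering $\C$ of $U$ one can compute in polynomial time a vertex cover of $G$ of
size at most $t+2(\IE(\C)-\kappa)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:excess} and (\ref{eq:total}), the bad clusters contain at most
$2(\IE(\C)-\kappa)$ nodes in total. Replace them by singletons. The nodes of $F$ are now
partitioned into
\[
r\le k+2(\IE(\C)-\kappa)
\]
non-empty cliques, each of size at most $4$.

Assign each of these cliques to one vertex of $G$ as follows. A clique meets at most one of the
sets $Q_v$, and if it meets $Q_v$ we assign it to $v$. A clique that meets none of them is a
single edge node, and we assign it to either endpoint of that edge. In both cases, the clique
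containing the node of an edge $uv$ is assigned to $u$ or to $v$.

The cliques assigned to $v$ cover the $12$ nodes of $Q_v$, so there are at least three of them.
If they also cover an edge node, there are at least four. Hence the set $W$ of vertices that
receive at least four cliques is a vertex cover, and $r\ge3n+|W|$. Since $k=3n+t$, we conclude
that $|W|\le t+2(\IE(\C)-\kappa)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $k\le4n$, there is an absolute constant $c>0$ with $\kappa\le cn$. Let
$\eta=(\alpha'-\alpha)/(2c)$, and suppose that there is a polynomial time
$(1+\eta)$-approximation algorithm. Run it on $(U,k)$ and apply Lemma~\ref{lem:sound} to its
output $\C$, obtaining a vertex cover $W$ of $G$.

If $G$ has a vertex cover of size at most $\alpha n$, then $\IE(\C)\le(1+\eta)\kappa$ by
Lemma~\ref{lem:complete}, and so
\[
|W|\le t+2\eta\kappa\le\alpha n+2\eta cn=\alpha' n .
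\]
If every vertex cover of $G$ has size greater than $\alpha' n$, then in particular $|W|>\alpha' n$.
Thus the size of $W$ distinguishes the two cases of Theorem~\ref{thm:vc} in polynomial time, and
$P=NP$. Finally, all the vectors in $U$ are $0/1$ vectors of norm $D$.
\end{proof}

The hardness of Kullback-Leibler clustering follows as in \cite{CL}.

\begin{corollary}
\MTC{} is APX-hard.
\end{corollary}

\begin{proof}
Use the distributions $p^x=\vvec^x/D$, each of which has entropy $\log D$. For a non-empty
cluster $C$ with mean $\bar p$, and any centre $q$,
\[
\sum_{x\in C}KL(p^x,q)=\frac{\IE(C)}{D}-|C|\log D+|C|\,KL(\bar p,q).
\]
So the best centre is $\bar p$, and a clustering $\C$ with its best centres costs $(\IE(\C)-B)/D$,
where $B=|U|\,D\log D\ge0$. Let $\C^*$ have minimum impurity. A $(1+\eta)$-approximate solution
$\C$ for \MTC{} satisfies $\IE(\C)-B\le(1+\eta)(\IE(\C^*)-B)$, and hence
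$\IE(\C)\le(1+\eta)\IE(\C^*)$. We have just seen that finding such a clustering in polynomial time
implies $P=NP$.
\end{proof}

\section{Conclusions}\label{sec:concl}

The APX-hardness of \PM{} for vectors of equal norm, and with it that of \MTC, follows from an
exact formula for the impurity of padded incidence vectors and a counting argument. We have not
optimized the constants. Our vectors have a large constant number of non-zero coordinates, where
those of \cite{CL} have two, and our value of $\eta$ is smaller than the one that can be extracted
from their proof. Neither argument settles the question, raised in \cite{CL}, of whether these
problems can be approximated within some constant factor.

\end{document}
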